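\documentclass[11pt,leqno]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\rk{\operatorname{rk}}
\def\pf{\noindent{\bf Proof. }}
\def\cvd{\hfill$\Box$\medskip}

\title{A short proof of the classification\\ of spherical conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, valid in every characteristic, of the classification of the spherical conjugacy classes of a simple algebraic group and of their characterization by the dimension formula. No earlier classification of spherical classes or subgroups is used.
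\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq0$ and a simple algebraic group $G$ over $k$. A conjugacy class $\O$ of $G$ is {\it spherical} when it contains a dense orbit of a Borel subgroup $B$. These classes were determined over $\C$ by Cantarini, Carnovale and Costantini \cite{CCC}, building on Panyushev's work on nilpotent orbits \cite{Pa1,Pa2}, and for good odd $p$ by Carnovale \cite{Ca3}; see also Fowler and R\"ohrle \cite{FR}. Costantini treated the unipotent classes in bad characteristic in \cite{Co1}, and all remaining classes in \cite{Co2}. The proof in \cite{Co2} takes the types one at a time, and draws its candidates from the complex classification by a theorem of Brundan \cite{Bru}. Our purpose is to prove the whole classification (Theorem \ref{main}) directly, for all $p$ at once.

It is also shown in \cite{Co2}, with the help of the classification, that $\O$ is spherical exactly when it satisfies the {\it dimension formula}, and exactly when it meets only Bruhat cells of involutions. Proofs independent of the classification were known under restrictions on $p$. Carnovale's \cite{Ca1,Ca2}, for $p$ zero or good and odd, use Knop's action of the Weyl group on $B$-orbits and a long analysis of root coordinates. Lu's short proof of the dimension formula \cite{Lu} is in characteristic zero and needs separability. We reverse the order of \cite{Co2}. Two computations in a minimal parabolic subgroup (Propositions \ref{up} and \ref{down}) give both characterizations for every $p$, and the classification is deduced from them.

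The statements belong to the authors above, and several of the tools are borrowed. Lemma \ref{torus} is essentially \cite[Theorem 5]{CCC}, and Lemma \ref{half} is Steinberg's dimension count \cite{St}. Moving between cells by minimal parabolic subgroups comes from Deligne and Lusztig \cite{DL} and from Springer and Richardson \cite{Sp,RS}; the last step of Proposition \ref{up} is a form of \cite[Proposition 3.5]{Sp}. Lemma \ref{lower} is a variant of the use of orthogonal roots in \cite{CCC,Co2} and of conjugate cells in \cite{CLT}. The rank two test appears in \cite{Ca3,Co2}. The orthogonal roots in Proposition \ref{ss1} are the cascade of Harish-Chandra and Kostant (compare \cite{RRS}), and the reduction to a minimal Levi subgroup in Lemma \ref{normal} is that of Bala and Carter (compare \cite[\S4]{FR}). We prove each of these in the form needed.

\section{Preliminaries}

Let $T\subset B=TU$ be a maximal torus, $\Phi$ the root system, $\Phi^+$ the positive roots and $\Delta=\{\a_1,\ldots,\a_n\}$ the simple roots. The numbering and the vectors $e_i$ are those of \cite{Bou}. Put $E=\R\Phi$. The highest root is $\theta=\sum m_i\a_i$, and the highest short root is $\theta_s$. If there is one root length, all roots count as long. For $J\subseteq\Delta$ we have the subsystem $\Phi_J$, the standard parabolic subgroup $P_J=L_JR_J$ with unipotent radical $R_J$, and $U_J=U\cap L_J$. The root subgroups are $X_\a=\{x_\a(c)\mid c\in k\}$ and the coroots are $h_\a\colon k^*\to T$. A computation in $SL(2)$ gives a representative $n_\a$ of the reflection $s_\a$ such that
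\begin{equation}\label{sl2}
x_{-\a}(c)\in X_\a\, h_\a(c^{-1})\,n_\a\, X_\a\qquad\text{for all }c\in k^*.
\end{equation}

For $w$ in the Weyl group $W$, we write $\dot w$ for a representative and put
$$
d(w)=\ell(w)+\rk(1-w).
$$
If $v\leq w$ in the Bruhat order, then $d(v)\leq d(w)$, since along a covering relation the length rises by $1$ and the rank changes by at most $1$. We count the identity among the involutions of $W$.

The class of $x$ is $\O_x$, its centralizer is $C(x)$, and a dot denotes the conjugation action. For a class $\O$ we put
$$
\O(w)=\O\cap BwB,\qquad W(\O)=\{w\in W\mid \O(w)\neq\emptyset\}.
$$
The element $w_\O$ is defined by requiring $\O(w_\O)$ to be dense in $\O$, so $\overline\O\subseteq\overline{Bw_\O B}$. Whether $\O$ is spherical depends only on its image in the adjoint group. The only result on spherical varieties that we use is the following.

\begin{theorem}[\cite{Bri,Vi} for $p=0$, \cite{Gr,Kn} in general]\label{finite}
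Let a connected reductive group act on an irreducible variety. If a Borel subgroup has a dense orbit, then it has finitely many orbits.
\end{theorem}

In particular, every class in the closure of a spherical class is spherical.

For $s\in T$, the root system of $C(s)^\circ$ is $\Phi(s)=\{\g\in\Phi\mid\g(s)=1\}$. If $u\in C(s)^\circ$ is unipotent, then
$$
\dim\O_{su}=|\Phi\setminus\Phi(s)|+\dim C(s)^\circ.u .
$$
As in \cite{Co2}, $su$ is {\it mixed} if $s\notin Z(G)$ and $u\neq1$.

The letter $K$ always denotes a set of pairwise orthogonal simple roots, and $u_K=\prod_{\a\in K}x_\a(1)$. If $K\subseteq\Phi(s)$, conjugation by $T$ shows that the closure of the class of $su_K$ contains $s\prod_{\a\in K}X_\a$.

A product of elements $x_\g(1)$ is defined over $\Z$. By semicontinuity of the dimension of its centralizer, its class over $k$ has dimension at most that of its class over $\C$. The few dimensions of complex unipotent classes that we need are quoted from \cite[\S13.1]{Car}.

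\section{The classification}

We begin with the characterizations. Up to Corollary \ref{cor}, $G$ may be any connected reductive group.

\begin{lemma}\label{torus}
Let $T_w=\{t\,w(t)^{-1}\mid t\in T\}$, a torus of dimension $\rk(1-w)$. Fix $\dot w$, and let $x\in Ut\dot wU$ with $t\in T$. Then the coset $T_wt$ depends only on the orbit $B.x$, and $\dim B.x\geq d(w)$.
\end{lemma}
\pf Conjugating by $T$ and then by $U$, we find $(B.x)U=UT_wt\dot wU$. The sets $Ut'\dot wU$, $t'\in T$, are disjoint, which gives the first claim. The image of $B.x$ in $G/U$ has dimension $\ell(w)+\dim T_w$, which gives the second.\cvd

\begin{lemma}\label{half}
Every class $\O$ satisfies $2\dim(\O\cap B)\leq\dim\O$.
\end{lemma}
\pf Let $N=|\Phi^+|$, and let $e$ be the dimension of the variety of Borel subgroups containing a given element of $\O$. Counting in two ways the pairs $(x,B')$, with $B'$ a Borel subgroup and $x\in\O\cap B'$, gives $\dim\O+e=N+\dim(\O\cap B)$.

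The triples $(x,B',B'')$ with $x\in\O\cap B'\cap B''$ form a variety of dimension $\dim\O+2e$. The pairs $(B',B'')$ in relative position $w$ form one $G$-orbit, of dimension $N+\ell(w)$. A semisimple class meets $T$ in a finite set, so $\O\cap B$ has finite image in $B/U$, and $\dim(\O\cap B\cap wBw^{-1})\leq N-\ell(w)$. Hence $\dim\O+2e\leq2N$. Now eliminate $e$.\cvd

\begin{proposition}\label{up}
If $\O$ is spherical, then $W(\O)$ consists of involutions.
\end{proposition}
\pf Suppose not, and let $v$ be a non-involution of maximal length in $W(\O)$. Put $J=\{\a\in\Delta\mid v^{-1}\a>0\}$. We claim that $v\a=\a$ for all $\a\in J$.

Suppose that $v\a>0$ and $v\a\neq\a$. Then $\ell(s_\a vs_\a)=\ell(v)+2$, so conjugation by $n_\a$ sends $BvB$ into $Bs_\a vs_\a B$. This puts a longer non-involution in $W(\O)$, which is impossible.

Suppose that $v\a<0$, and put $w=s_\a v$, of length $\ell(v)+1$. After conjugating by $U$, we find $x\in\O\cap U\dot v$ for some representative $\dot v$. Since $-v\a>0$, we have $xX_{-\a}\subseteq U\dot v$. Since $v^{-1}\a>0$, we have $n_\a U\dot v\subseteq Un_\a\dot vU$. So (\ref{sl2}) gives
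$$
x_{-\a}(c)\,x\,x_{-\a}(-c)\in U\,h_\a(c^{-1})\,n_\a\dot v\,U\qquad\text{for all }c\in k^*.
$$
Thus $w\in W(\O)$, and $w$ is an involution by the choice of $v$. By Theorem \ref{finite} and Lemma \ref{torus}, the connected group $h_\a(k^*)$ meets only finitely many cosets of $T_w$, so it lies in $T_w$. But the involution $w$ inverts $T_w$. Hence $w\a=-\a$, that is $v\a=\a$, a contradiction. The claim follows.

So $v^{-1}$ fixes $\Phi_J$ pointwise and makes the simple roots outside $J$ negative. Reducing modulo $\R J$, we see that it maps $\Phi^+\setminus\Phi_J$ onto its negative. Therefore $v^{-2}$ preserves $\Phi^+$, and $v^2=1$, contrary to assumption.\cvd

\begin{proposition}\label{down}
If $W(\O)$ consists of involutions, then $\dim\O\leq d(w_\O)$.
\end{proposition}
\pf Let $1\neq w\in W(\O)$. Choose $\a\in\Delta$ with $w\a<0$, and write $P=LR$ for $P_{\{\a\}}$. We find $w'$ such that
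\begin{equation}\label{step}
d(w')=d(w)-2\qquad\text{and}\qquad\O(w)\subseteq P.\O(w').
\end{equation}
Let $x\in\O(w)$.

Suppose that $w\a\neq-\a$. Then $w'=s_\a ws_\a$ has length $\ell(w)-2$, so $d(w')=d(w)-2$. Also $s_\a$ does not commute with $w$, so $s_\a w$ is not an involution. Now $x$ is $B$-conjugate to $n_\a y$ for some $y\in Bs_\a wB$. Hence it is $P$-conjugate to $yn_\a\in Bs_\a wB\cup Bw'B$. The first of these cells does not meet $\O$, and (\ref{step}) follows.

Suppose that $w\a=-\a$. Then $w'=s_\a w$ is an involution fixing $\a$, and $d(w')=d(w)-2$. As $\dot w'$ normalizes $L$ and $B_L=B\cap L$, we have $x\in Rl\dot w'R$ for some $l\in L$. The automorphism $gB_L\mapsto l\dot w'g\dot w'^{-1}B_L$ of the projective line $L/B_L$ has a fixed point $gB_L$. Then $g^{-1}l\dot w'g\in B_L\dot w'$, so $g^{-1}xg\in Bw'B$. Again (\ref{step}) follows.

Since $\O(w')$ is $B$-stable and $\dim P/B=1$, we get $\dim\O(w)\leq\dim\O(w')+1$. By induction and Lemma \ref{half},
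$$
\dim\O(w)\leq\dim(\O\cap B)+\tfrac12d(w)\leq\tfrac12\dim\O+\tfrac12d(w).
$$
Now take $w=w_\O$.\cvd

\begin{theorem}\label{formula}
For a conjugacy class $\O$, in any characteristic, these conditions are equivalent:
\begin{itemize}
\item[(a)] $\O$ is spherical;
\item[(b)] $W(\O)$ consists of involutions;
\item[(c)] $\dim\O=\ell(w_\O)+\rk(1-w_\O)$;
\item[(d)] $\dim\O\leq\ell(w)+\rk(1-w)$ for some $w\in W(\O)$.
\end{itemize}
\end{theorem}
\pf Proposition \ref{up} gives (a)$\Rightarrow$(b). Proposition \ref{down} and Lemma \ref{torus} give (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(d) is trivial, and Lemma \ref{torus} gives (d)$\Rightarrow$(a).\cvd

\begin{corollary}\label{cor}
{\rm(a)} If $x^2\in Z(G)$, then $\O_x$ is spherical.

{\rm(b)} Let $H\supseteq T$ be a connected reductive subgroup and $x\in H$. If $\O_x$ is spherical, then $H.x$ is spherical in $H$. In particular $\dim H.x\leq\dim(B\cap H)-\dim Z(H)$.
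\end{corollary}
\pf Both follow from condition (b) of the theorem. In (a), each element of $\O_x$ lies in the same cell as its inverse. In (b), each Bruhat cell of $H$ lies in the cell of $G$ with the same label.\cvd

\noindent{\it Strategy of the proof.} From now on $G$ is simple. We exclude classes by applying Corollary \ref{cor}(b) to Levi subgroups. We show that the others are spherical either by Corollary \ref{cor}(a) or by proving $d(w_\O)\geq\dim\O$. The next lemma serves the first purpose, and the two after it serve the second.

A {\it plane} is an irreducible root system of rank two of the form $\Phi\cap F$, with $F$ a subspace of $E$. Outside type $G_2$, a plane has type $A_2$ or $B_2$.

\begin{lemma}\label{plane}
Let $s\in T$ and let $\Psi$ be a plane.

{\rm(a)} If $\O_s$ is spherical, then $\Psi\cap\Phi(s)\neq\emptyset$.

{\rm(b)} If $\g\in\Psi$ and the class of $sx_\g(1)$ is spherical, then $\Psi\cap\Phi(s)\neq\{\pm\g\}$.
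\end{lemma}
\pf Otherwise the class of the element in $\langle T,X_\b\mid\b\in\Psi\rangle$ has dimension $|\Psi|$. As $|\Psi|\geq6$, this exceeds the bound $\frac12|\Psi|+2$ of Corollary \ref{cor}(b).\cvd

\begin{lemma}\label{lower}
Let $\Sigma=\{\b_1,\ldots,\b_r\}$ consist of pairwise orthogonal roots, and put $w_\Sigma=s_{\b_1}\cdots s_{\b_r}$. Suppose that $tX_{\b_1}\cdots X_{\b_r}\subseteq\overline\O$ for some $t\in T$. Then every conjugate of $w_\Sigma$ is $\leq w_\O$. Moreover $w_\O\omega=-\omega$ for every dominant $\omega\in E$ that is $W$-conjugate to a vector of $\R\Sigma$.
\end{lemma}
\pf The hypothesis passes to every $W$-translate of $\Sigma$, and $s_{\b_i}$ changes the sign of $\b_i$ alone. So for the first claim it suffices to prove $w_\Sigma\leq w_\O$ when all $\b_i$ are negative. Put $v_i=s_{\b_{i+1}}\cdots s_{\b_r}$. Then $X_{\b_i}v_iB=v_iX_{\b_i}B$, and the closure of this set contains $v_is_{\b_i}B=v_{i-1}B$. By descending induction from $i=r$, the set $\overline{Bw_\O B}$ contains $X_{\b_1}\cdots X_{\b_i}v_iB$ for every $i$. The case $i=0$ is the claim.

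For the second claim, some $v\leq w_\O$ satisfies $v\omega=-\omega$. As $\omega$ is dominant, $v\omega-w_\O\omega$ is a non-negative combination of simple roots. But $-\omega$ is the lowest vector of $W\omega$, so $w_\O\omega=-\omega$.\cvd

\begin{lemma}\label{bipartite}
Suppose that $-1\in W$, and partition $\Delta$ into two sets $K_1$, $K_2$ of pairwise orthogonal roots. Then every fundamental weight is $W$-conjugate to a vector of $\R K_1$ or $\R K_2$.
\end{lemma}
\pf Put $c_j=w_{K_j}$. The Coxeter number $h$ is even and $(c_1c_2)^{h/2}=-1$ \cite[V, \S6.2]{Bou}. So $-c_j$ is a word of odd length in the involutions $c_1$, $c_2$, and is conjugate to one of them. Each fundamental weight is fixed by some $c_j$, hence lies in the $(-1)$-eigenspace of $-c_j$.\cvd

\subsection{Semisimple classes}

For $c\in k^*$, let $t_i(c)$ be any element of $T$ on which $\a_i$ takes the value $c$ and the other simple roots take the value $1$. It is determined up to $Z(G)$. Call $i$ {\it small} if $\a_i$ has coefficient $1$ in the highest root of the same length as $\a_i$. The small indices are listed in Table 1; they all have $m_i\leq2$.

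\begin{proposition}\label{ss1}
The class $\O$ of $s=t_i(c)$ is spherical in each of the following cases:
\begin{itemize}
\item[(a)] $i$ is small and $c\neq1$;
\item[(b)] $m_i=2$, $p\neq2$ and $c=-1$;
\item[(c)] $G$ has type $G_2$, $i=1$ and $c$ has order $3$.
\end{itemize}
\end{proposition}
\pf If $c=-1$, then $s^2$ is central and Corollary \ref{cor}(a) applies. In case (c) we have $sX_{\theta_s}\subseteq\O$ and $\dim\O=6=d(s_{\theta_s})$, so Lemma \ref{lower} gives $d(w_\O)\geq\dim\O$.

There remains case (a) with $c^2\neq1$. Put $J=\Delta\setminus\{\a_i\}$ and $\Omega=\Phi^+\setminus\Phi_J$. Then $\Phi(s)=\Phi_J$ and $\dim\O=2|\Omega|$. The orbit $R_J.s$ is closed in $sR_J$ and has the same dimension, so $sR_J\subseteq\O$. By Lemma \ref{lower}, it suffices to find an orthogonal set $\Sigma\subseteq\Omega$ with $d(w_\Sigma)\geq2|\Omega|$. This problem is unchanged on passing to the dual root system. So we may assume that $\a_i$ is long, and then $m_i=1$.

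Start with $\Psi_1=\Phi$. Let $\b_j$ be the highest root of $\Psi_j$. As long as $\a_i\perp\b_j$, let $\Psi_{j+1}$ be the irreducible component of $\Psi_j\cap\b_j^\perp$ containing $\a_i$. Each $\Psi_j$ is generated by simple roots, so the $\b_j$ form an orthogonal subset $\Sigma$ of $\Omega$. The sets
$$
\Gamma_j=\{\g\in\Psi_j\mid(\g,\b_j)>0\}
$$
are disjoint, consist of positive roots, and cover $\Omega$. The map $\g\mapsto\b_j-\g$ permutes $\Gamma_j\setminus\{\b_j\}$. It exchanges the roots in $\Omega$ with those not in $\Omega$, because $\b_j$ has $\a_i$-coefficient $1$. Hence $2|\Omega|=\sum_j(|\Gamma_j|+1)$. Finally $w_\Sigma$ stabilizes $\Psi_j$ and negates $\b_j$, so $w_\Sigma\Gamma_j=-\Gamma_j$. Therefore $d(w_\Sigma)\geq\sum_j(|\Gamma_j|+1)$.\cvd

\begin{proposition}\label{ss2}
Every non-central spherical semisimple class occurs in Proposition \ref{ss1}.
\end{proposition}
\pf Let $s\in T$ lie in the class. The values of $\Z\Phi$ on $s$ form a finitely generated abelian group with cyclic torsion, which embeds in $\R/\Z$. So there is $\xi\in E$ such that
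$$
\g(s)=1\iff(\g,\xi)\in\Z\qquad(\g\in\Z\Phi).
$$
Put $a_j=(\a_j,\xi)$ and $a_0=1-(\theta,\xi)$. We may translate $\xi$ by coweights and move $s$ and $\xi$ by $W$. So we may assume that $\xi$ is in the closed fundamental alcove: $a_0,\ldots,a_n\geq0$. The stabilizer of this alcove in the extended affine Weyl group is transitive on the vertices with $j=0$ or $m_j=1$ \cite[VI, \S2.3]{Bou}. So we may also assume that
\begin{equation}\label{alcove}
a_0\geq a_j\quad\text{whenever }m_j=1.
\end{equation}

In type $G_2$, the bound $\dim\O_s\leq\dim B=8$ forces $\Phi(s)$ to have rank two. Then $\xi$ is a non-zero vertex of the alcove, which gives (b) or (c). Now exclude this type.

Suppose that $a_i,a_j>0$ for distinct $i,j\geq1$. Choose such a pair so that $a_l=0$ at all nodes strictly between them in the Dynkin diagram. Let $\b$ be the sum of the simple roots on the path from $i$ to $j$, omitting $\a_j$. Then $\{\b,\a_j\}$ is a base of a plane. By Lemma \ref{plane}(a), this plane has a positive root $\g$ with $(\g,\xi)\in\Z$. Since $0<(\g,\xi)\leq(\theta,\xi)\leq1$, we get $a_0=0$ and $\g=m_i\b+m_j\a_j$. No root of $A_2$ or $B_2$ has both coefficients $\geq2$. So $m_i=1$ or $m_j=1$, contradicting (\ref{alcove}).

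Hence exactly one $a_i$ with $i\geq1$ is positive, $s=t_i(c)$ with $c\neq1$, and $m_ia_i\leq1$. If $c^2=1$, then $2a_i\in\Z$, so $m_i\leq2$ and we are in case (a) or (b).

Let $c^2\neq1$, and suppose that $i$ is not small. Among the roots of the same length as $\a_i$ with $\a_i$-coefficient at least $2$, choose $\g$ of minimal height. Some simple reflection lowers $\g$. By minimality it is $s_{\a_i}$, and $s_{\a_i}\g=\g-\a_i$ has $\a_i$-coefficient $1$. So $\g$ and $\a_i$ span a plane of type $A_2$ whose roots all have $\a_i$-coefficient $\pm1$ or $\pm2$. This plane misses $\Phi(s)$, contradicting Lemma \ref{plane}(a).\cvd

The tables make the three cases explicit. A base of $\Phi(s)$ is obtained by deleting the node $i$ from the Dynkin diagram (Table 1) or from the extended diagram (Table 2).

$$
\begin{array}{|c||c|c|c|}
\hline
G& i&\Phi(s)&\dim\O\\
\hline\hline
A_n&1,\ldots,n&A_{i-1}A_{n-i}&2i(n+1-i)\\
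\hline
B_n,\ C_n&1&B_{n-1},\ C_{n-1}&4n-2\\
&n&A_{n-1}&n^2+n\\
\hline
D_n&1&D_{n-1}&4n-4\\
&n-1,\ n&A_{n-1}&n^2-n\\
\hline
E_6&1,\ 6&D_5&32\\
\hline
E_7&7&E_6&54\\
\hline
\end{array}
$$
\begin{center}Table 1: $s=t_i(c)$ with $i$ small and $c^{m_i}\neq1$, any $p$.\end{center}

$$
\begin{array}{|c||c|c|c|}
\hline
G& i&\Phi(s)&\dim\O\\
\hline\hline
B_n&2,\ldots,n&D_iB_{n-i}&2i(2n-2i+1)\\
\hline
C_n&1,\ldots,n-1&C_iC_{n-i}&4i(n-i)\\
\hline
D_n&2,\ldots,n-2&D_iD_{n-i}&4i(n-i)\\
\hline
E_6&2,\ 3,\ 5&A_1A_5&40\\
\hline
E_7&1,\ 6&A_1D_6&64\\
&2&A_7&70\\
\hline
E_8&8&A_1E_7&112\\
&1&D_8&128\\
\hline
F_4&4&B_4&16\\
&1&A_1C_3&28\\
\hline
G_2&2&A_1\tilde A_1&8\\
\hline\hline
G_2&1&A_2&6\\
\hline
\end{array}
$$
\begin{center}Table 2: $s=t_i(-1)$ and $p\neq2$; in the last row, $s=t_1(c)$ with $c$ of order $3$, and $p\neq3$.\end{center}

\subsection{Unipotent classes}

The next lemma gives the necessary condition for unipotent classes. It will also be used for mixed ones.

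\begin{lemma}\label{normal}
Every spherical class contains an element $su$ with $s\in T$ and $u\in U_J$, for some $J\subseteq\Delta\cap\Phi(s)$, such that one of the following holds:
\begin{itemize}
\item[(a)] $p=2$ and $u^2=1$;
\item[(b)] $p\neq2$, the roots in $J$ are pairwise orthogonal, and $u=u_J$;
\item[(c)] $p=3$, $G$ has type $G_2$, $s=1$ and $u\in X_{\theta_s}X_\theta$.
\end{itemize}
\end{lemma}
\pf Take $x$ in the class and a maximal torus $S$ of $C(x)$. The Levi subgroup $L=C_G(S)$ contains $x$, and $S=Z(L)^\circ$. We may assume that $L=L_J$. The maximal torus $S$ of $C_L(x)^\circ$ is central, so $C_L(x)^\circ=S\times V$ with $V$ connected unipotent. Corollary \ref{cor}(b) gives $\dim L-\dim V\leq\dim(B\cap L)$, that is $\dim V\geq\dim U_J$. After conjugating in $L$ we thus have $V=U_J$.

As $x$ centralizes $U_J$, it lies in $B\cap L$, say $x=su$ with $s\in T$ and $u\in U_J$. Its action on $U_J$ modulo the non-simple root subgroups shows that $J\subseteq\Phi(s)$. So $s\in Z(L)$ and $u\in Z(U_J)$. Being closed and $T$-stable, $Z(U_J)$ is a product of root subgroups. This gives (a) when $p=2$.

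Let $p\neq2$. If $p=3$ and $\Phi_J$ has type $G_2$, the commutator formula gives $Z(U_J)=X_{\theta_s}X_\theta$, whence (c). Otherwise two root subgroups never commute when the sum of their roots is a root. So $u=\prod_jx_{\theta_j}(c_j)$, where the $\theta_j$ are the highest roots of the components of $\Phi_J$. The torus $(\bigcap_{c_j\neq0}\ker\theta_j)^\circ$ contains $S$ and centralizes $x$, so it equals $S$, which has codimension $|J|$ in $T$. Hence every component has rank one and every $c_j$ is non-zero. Conjugation by $T$ gives (b).\cvd

\begin{proposition}\label{unip}
The following elements have spherical classes: every $u$ with $u^2=1$; every $u_K$; and, in type $G_2$, every element of $X_{\theta_s}X_\theta$.
\end{proposition}
\pf The first case is Corollary \ref{cor}(a).

In type $G_2$, let $\O$ be the class of $x_{\theta_s}(1)x_\theta(1)$. Over $\C$ this element is $X_{\a_1+\a_2}$-conjugate to $x_{\theta_s}(1)$, whose class has dimension $8$. So $\dim\O\leq8$. The closure of $\O$ contains $X_{\theta_s}X_\theta$, and $\theta_s$, $\theta$ are the fundamental weights. Lemma \ref{lower}, applied to $\{\theta_s\}$ and to $\{\theta\}$, gives $w_\O=-1$ and $d(w_\O)=8$. So $\O$ and the classes in its closure are spherical. These include the classes of all $u_K$.

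In the other types, Corollary \ref{cor}(b) allows us to enlarge the Dynkin diagram. So we may assume that $G$ appears in Table 3.
$$
\begin{array}{|c||c|c|c|}
\hline
G&K_0&\text{class of $u_{K_0}$ over $\C$}&\text{dimension}\\
\hline\hline
B_n,\ n\text{ odd}&\a_1,\a_3,\ldots,\a_n&(3,2^{n-1})&n^2+n\\
C_n,\ n\text{ odd}&\a_1,\a_3,\ldots,\a_n&(2^n)&n^2+n\\
D_n,\ n\text{ even}&\a_1,\a_3,\ldots,\a_{n-1},\a_n&(3,2^{n-2},1)&n^2\\
E_8&\a_2,\a_3,\a_5,\a_7&4A_1&128\\
F_4&\a_1,\a_3&A_1+\tilde A_1&28\\
\hline
\end{array}
$$
\begin{center}Table 3: The sets $K_0$.\end{center}
In each row $-1\in W$, and the dimension shown is $d(-1)=\dim B$. Every $K$ is $W$-conjugate to a subset of $K_0$. In the classical types one sees this by signed permutations. In $E_8$ and $F_4$ it holds because a parabolic subsystem is determined up to $W$ by its type and root lengths.

Let $\O$ be the class of $u_{K_0}$. Then $\overline\O$ contains $\prod_{\a\in K}X_\a$ for every $K$. Lemmas \ref{lower} and \ref{bipartite} give $w_\O=-1$, so $d(w_\O)\geq\dim\O$. Thus $\O$ is spherical, and so is the class of every $u_K$.\cvd

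\subsection{Mixed classes}

\begin{proposition}\label{mix1}
Let $G$ have type $B_n$, $C_n$ or $F_4$. Suppose that $s\in T$ is non-central, that $\Phi(s)$ contains all long roots, and that $K\neq\emptyset$ consists of long roots. Then $p\neq2$, and the class $\O$ of $su_K$ is spherical.
\end{proposition}
\pf Twice a short root is a sum of two long roots. So $s^2$ is central and $p\neq2$. By Tables 1 and 2, $\Phi(s)$ has type $D_n$, $C_aC_b$ with $a+b=n$, or $B_4$, respectively.

Lemma \ref{lower} applies to every set $\Sigma\subseteq K\cup(\Phi\setminus\Phi(s))$ of pairwise strongly orthogonal roots. Indeed $\overline\O$ contains $s\prod_{\a\in\Sigma\cap K}X_\a$, and conjugating by the $X_\b$ with $\b\in\Sigma\setminus K$ yields all of $s\prod_{\b\in\Sigma}X_\b$.

In type $F_4$ we have $K=\{\g\}$ and $\dim\O\leq16+12=d(-1)$. The roots orthogonal to $\g$ form a system $C_3$ with $12$ short roots, while $\Phi(s)$ has only $8$ short roots. So we may take $\Sigma=\{\g,\b\}$ with $\b$ short. Since $C_3$ is irreducible, all orthogonal pairs of a long and a short root are $W$-conjugate. These include $\{\a_1,\a_3\}$ and $\{\a_2,\a_4\}$. Lemmas \ref{lower} and \ref{bipartite} give $w_\O=-1$, so $\O$ is spherical.

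In type $B_n$, let $m=|K|$. Then $u_K$ has Jordan type $(2^{2m},1^{2n-4m})$ in $D_n$, so
$$
\dim\O\leq2n+2m(2n-2m-1)=(2m+1)(2n-2m).
$$
Put $r=\min(2m+1,n)$. In type $C_n$, the element $u_K$ is a transvection, say in the factor $C_a$, so $\dim\O\leq4ab+2a=2a(2b+1)$. Put $r=\min(2a,2b+1)$. In both types $r\leq n$ and $\dim\O\leq r(2n+1-r)$.

For each $i\leq r$ we can form $\Sigma$ from roots with disjoint supports: $\lfloor i/2\rfloor$ roots $e_j-e_l$ and, if $i$ is odd, one root proportional to some $e_j$. In $B_n$, take the former in $K$ and the latter outside $\Phi(s)$. In $C_n$, take the former outside $\Phi(s)$ and the latter in $K$. Then $\R\Sigma$ contains a conjugate of $e_1+\cdots+e_i$. By Lemma \ref{lower}, $w_\O$ negates $e_1,\ldots,e_r$. So it makes negative the $r(2n-r)$ positive roots involving these vectors, and $d(w_\O)\geq r(2n-r)+r\geq\dim\O$.\cvd

\begin{proposition}\label{mix2}
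Every spherical mixed class $\O$ occurs in Proposition \ref{mix1}.
\end{proposition}
\pf Take $su\in\O$ as in Lemma \ref{normal}. Among the roots occurring in $u$, choose one on an extremal ray of the cone they generate. Some cocharacter vanishes on it and is positive on the others. Passing to the limit, we see that $sx_\g(1)\in\overline\O$ for some $\g\in\Phi(s)$. Let $\g$ be any root of $\Phi(s)$ with this property. The classes of $sx_\g(1)$ and of $s$ lie in $\overline\O$, so they are spherical.

In type $G_2$, Table 2 shows that the class of $sx_\g(1)$ has dimension $8+2$ or $6+4$. This exceeds $\dim B$, so the type does not occur.

If a subgroup $A$ of $\Z\Phi$ does not contain $\Phi$, then $\Phi\setminus A$ spans $E$. Indeed its span is non-zero and stable under every reflection $s_\b$, whether $\b\in A$ or not. In particular, some root $\b\notin\Phi(s)$ is not orthogonal to $\g$.

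For any such $\b$, let $\Psi$ be the plane through $\b$ and $\g$. By Lemma \ref{plane}(b), $\Psi\cap\Phi(s)$ contains a root $\g'\neq\pm\g$. Since $\b\notin\Z\g+\Z\g'$, the plane has type $B_2$, the roots $\g$ and $\g'$ are long, and $2\b=\pm\g\pm\g'$. Thus $G$ has type $B_n$, $C_n$ or $F_4$, the root $\g$ is long, and $\b(s)=-1\neq1$, so $p\neq2$. We have also shown that
\begin{equation}\label{near}
\text{if $\b\in\Phi$ and $(\b,\g)\neq0$, then $\b(s)^2=1$, and $\b(s)=1$ when $\b$ is long.}
\end{equation}

Let $\delta$ be a long root orthogonal to $\g$. The roots not orthogonal to $\g$ span $E$, so one of them, $\b$, is not orthogonal to $\delta$. Then $s_\b\delta=\delta-q\b$ with $q\neq0$, and $q$ is even if $\b$ is short. By (\ref{near}), both $s_\b\delta$ and $q\b$ are trivial on $s$, hence so is $\delta$. Thus $\Phi(s)$ contains all long roots.

Since $p\neq2$, Lemma \ref{normal} gives $u=u_K$. Every root of $K$ can serve as $\g$, and is therefore long.\cvd

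Propositions \ref{ss1}, \ref{ss2}, \ref{unip}, \ref{mix1}, \ref{mix2} and Lemma \ref{normal} together prove the classification.

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group in any characteristic $p$, and let $K$ range over the non-empty sets of pairwise orthogonal simple roots. A non-central conjugacy class is spherical if and only if it contains one of the following elements.
\begin{itemize}
\item[(a)] A semisimple element of Table 1 or Table 2.
\item[(b)] An element $zu$ with $z\in Z(G)$, where $u$ has order $2$ if $p=2$, and $u=u_K$ if $p\neq2$. In type $G_2$ with $p=3$, also $x_{\theta_s}(1)x_\theta(1)$.
\item[(c)] For $p\neq2$ and $G$ of type $B_n$, $C_n$ or $F_4$, an element $su_K$, where $s\in T$ is non-central, all long roots are trivial on $s$, and $K$ consists of long roots.\cvd
\end{itemize}
\end{theorem}

\section{Final remarks}

\begin{remark}{\rm
The lists of \cite{Co2} are the following special cases of Theorem \ref{main}. In $SL(n+1)$, the spherical classes are those of the semisimple elements with at most two eigenvalues, and those of the central multiples of unipotent elements with Jordan blocks of size at most $2$. For $p=2$, the non-central semisimple spherical classes are those of Table 1 and of the last row of Table 2, and no mixed class is spherical. For the bad primes $3$ and $5$, the semisimple ones are given by the exceptional rows of both tables, omitting the last row of Table 2.

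In bad characteristic there is exactly one spherical mixed class, in $F_4$ with $p=3$. It is represented by $h_{\a_4}(-1)x_{\a_1}(1)$. The arXiv text of \cite{Co2} prints the short root element $x_{\a_4}(1)$ as the second factor, but the argument there also calls for a long root element.}
\end{remark}

\begin{remark}{\rm
The tables of \cite{Co2} also record $w_\O$, which can be recovered as follows. The Bruhat order on the involutions of $W$ is graded by $d/2$ \cite{Hu}. So if $\O$ is spherical, an involution $v$ comparable with $w_\O$ and satisfying $d(v)=\dim\O$ equals $w_\O$.

For Table 1 this gives $w_\O=w_\Sigma$, with $\Sigma$ as in Proposition \ref{ss1}. It gives the longest element $w_0$ whenever $\dim\O=d(w_0)$. This covers the rows $A_1A_5$, $A_7$, $D_8$, $A_1C_3$, $A_1\tilde A_1$ and the mixed class of $F_4$. For the rows $B_4$ and $A_2$, Lemma \ref{lower} applied to one short root outside $\Phi(s)$ gives $w_\O=s_{\theta_s}$.

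For the rows $A_1D_6$ and $A_1E_7$, we may take $s=h_{\a_4}(-1)$ up to the centre, and $\Sigma=\{\a_2,\a_3,\a_5,\a_2+\a_3+2\a_4+\a_5\}$. Let $J=\{\a_2,\a_5,\a_7\}$ in $E_7$ and $J=\{\a_2,\a_3,\a_4,\a_5\}$ in $E_8$, and let $w_J$ be the longest element of the Weyl group of $\Phi_J$. The roots orthogonal to $J$ form a system $D_4$, so $w_0w_J$ is conjugate to $w_\Sigma$. As $d(w_0w_J)$ is $64$ and $112$ respectively, $w_\O=w_0w_J$.}
\end{remark}

\end{document}
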